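\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

\title{Counting 3-uple Veronese surfaces by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Exactly one rational normal curve passes through $d+3$ general points of $\P^d$. In higher dimension, one asks for the number $\nu_{d,n}$ of projective translates of the $d$-uple Veronese image of $\P^n$ through $\binom{n+d}{d}+n+1$ general points. Coble used association to show that $\nu_{2,2}=4$ \cite[Theorem 19]{Cob}. A century later, Deopurkar and Patel settled the next case.

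\begin{theorem}[{\cite{DP}}]\label{thm:main}
Exactly $4246$ $3$-uple Veronese surfaces pass through $13$ general points of $\P^9$. That is, $\nu_{3,2}=4246$.
\end{theorem}

Their argument constructs a space of complete triangles and a Grassmannian bundle of singular quintic pencils over it. It splits a point condition into three components and finds their multiplicities. It then excludes excess intersection by a case analysis that includes limit linear series, and evaluates a sum over $31$ fixed points by computer. This paper gives a short proof which needs none of these steps.

Here is the plan. In \S\ref{sec:equation}, association turns the problem into the single equation
\[
\sum_{i=1}^{13}\lambda_i\,p_i\otimes x_i^3=0,
\]
where the $p_i$ are given points of one plane and the $x_i$ are unknown points of another. Linear algebra shows that the pairs $(p_i,x_i)$ satisfy two bilinear equations. Thus a Veronese surface determines a $2\times3$ matrix of linear forms. Such matrices have a well-known smooth projective moduli space $N$. In \S\ref{sec:matrices}, the equations become a section of a vector bundle $E$ on a tower of projective bundles $M$ over $N$.

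The main point, proved in \S\ref{sec:excess}, is that this section has no unwanted zeros, so that
\[
\nu_{3,2}=\int_M c_{\mathrm{top}}(E)
\]
with no correction terms. In \S\ref{sec:integral} we push the integral down to $N$, where localization reduces it to four terms. All four are computed in the text.

\subsection{Relation to other work}
The use of association goes back to Coble; see \cite{EP} for a modern account. Landesman and Patel \cite{LP} proved that $\nu_{3,2}>0$. They related the surfaces to certain triples of points in the plane, which are the base points of a quadratic Cremona transformation. These triples are what \cite{DP} counts, and Iwasaki \cite{Iwa} has reinterpreted that work through Goppa duality for surfaces. Our matrix encodes the same Cremona transformation, by the classical description of its graph by two bilinear equations (see \cite{CTV}). The new step is to impose the equation of association itself over the moduli space of matrices, instead of imposing a pencil of quintics over a space of triples.

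The space $N$ and its relatives are studied in \cite{Dre,EPS,BF}, and Tj{\o}tta \cite{Tjo} applied Bott's formula to curves on $N$. Like \cite{DP}, we finish with Bott's formula in the manner of \cite{ES}. Taking roots of unity as weights is a familiar device; see for instance \cite{MO}.

Beyond textbook facts, the proof quotes only the existence of $N$ (Theorem \ref{thm:king}) and Bott's formula (Theorem \ref{thm:bott}). It uses no result of \cite{DP} or \cite{LP}.

\subsection{Notation and conventions}
We work over an algebraically closed field $k$ of characteristic zero. We fix vector spaces $V,W,B$ of dimensions $3,3,2$. Projective spaces and Grassmannians parametrize subspaces. Cubic forms on $W$ are identified with linear forms on $S^3W$, and the standard Veronese surface is $\{[x^3]\}\subset\P S^3W$.

\section{The equation}\label{sec:equation}

\subsection{Association}
Let $q_1,\dots,q_{13}\in k^{10}$ be general vectors. The linear relations among them form a general $3$-dimensional subspace of $k^{13}$. Hence there are general vectors $p_1,\dots,p_{13}\in V$ such that these relations are exactly the tuples $(\ell(p_i))_i$ with $\ell\in V^*$. The tuple $p=(p_i)$ is said to be \emph{associated} to $(q_i)$. It is assumed general unless we say otherwise.

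\begin{definition}
Let $\mathcal Y$ be the smooth $38$-dimensional variety parametrizing points $[x_1],\dots,[x_{13}]\in\P W$ together with a nonzero tuple $(\lambda_1x_1^3,\dots,\lambda_{13}x_{13}^3)$, where $\lambda_i\in k$, taken up to a common scalar. A {\bf solution} is a point of $\mathcal Y$ satisfying
\begin{equation}\label{eq:main}
\sum_{i=1}^{13}\lambda_i\,p_i\otimes x_i^3=0\quad\text{in }V\otimes S^3W.
\end{equation}
Its {\bf support} is $\{i:\lambda_i\ne0\}$. It is {\bf nondegenerate} if the $\lambda_ix_i^3$ span $S^3W$.
\end{definition}

\begin{proposition}\label{prop:correspondence}
The $3$-uple Veronese surfaces through $[q_1],\dots,[q_{13}]$ are in bijection with the $\PGL(W)$-orbits of nondegenerate solutions. In a nondegenerate solution, every $\lambda_i$ is nonzero.
\end{proposition}

\begin{proof}
Equation \eqref{eq:main} says that $q_i\mapsto\lambda_ix_i^3$ defines a linear map $k^{10}\to S^3W$. Nondegeneracy says that this map is invertible, and then no $\lambda_i$ vanishes. So nondegenerate solutions are the same as isomorphisms $\P^9\to\P S^3W$ carrying every $[q_i]$ into the standard Veronese surface. Two isomorphisms pull this surface back to the same surface exactly when they differ by an element of its stabilizer, which is $\PGL(W)$.
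\end{proof}

\subsection{A dimension count}

\begin{lemma}\label{lem:count}
Let $S\subset\{1,\dots,13\}$ have $n$ elements. Let $\Sigma\subset(\P W)^S$ be a $\PGL(W)$-invariant constructible set of configurations, each of which imposes exactly $r$ conditions on cubics and lies on no union of two lines. Suppose that for general $p$ there is a solution with support $S$ and $([x_i])_{i\in S}\in\Sigma$. Then
\[
\dim\Sigma\ge 3r+9-n.
\]
\end{lemma}

\begin{proof}
Given a configuration in $\Sigma$, the tuples $(v_i)\in V^S$ with $\sum v_i\otimes x_i^3=0$ form a vector space of dimension $3(n-r)$. Consider the pairs consisting of a configuration and such a tuple up to scale, with all $v_i\neq0$. They form a family of dimension at most $\dim\Sigma+3(n-r)-1$. By hypothesis, $([v_i])$ maps this family dominantly to $(\P V)^S$.

This map is $\PGL(W)$-invariant. The action is free, because a set lying on no union of two lines contains four points with no three collinear. Therefore $\dim\Sigma+3(n-r)-1\ge 2n+8$.
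\end{proof}

\subsection{Two bilinear equations}
Let $\mathcal Y^\circ\subset\mathcal Y$ be the dense open set where all $\lambda_i$ are nonzero, the $[x_i]$ impose $13$ independent conditions on quartics, and no twelve of them lie on a cubic.

\begin{proposition}\label{prop:bilinear}
The nondegenerate solutions are exactly the solutions in $\mathcal Y^\circ$. For each of them, the tensors $p_i\otimes x_i$ span a subspace of codimension $2$ in $V\otimes W$.
\end{proposition}

\begin{proof}
A solution in $\mathcal Y^\circ$ is clearly nondegenerate. Conversely, for $n=13$ and $r=10$, Lemma \ref{lem:count} gives $\dim\Sigma\ge26$. So the configuration of a nondegenerate solution avoids any prescribed invariant proper closed subset of $(\P W)^{13}$, and the solution lies in $\mathcal Y^\circ$.

Rescale the $x_i$ so that all $\lambda_i=1$. We claim that the relations $\sum c_i\,p_i\otimes x_i=0$ are exactly those with $c_i=Q(x_i)$ for a quadratic form $Q$. The span then has dimension $13-6=7$, as required.

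By \eqref{eq:main}, every $Q$ gives a relation. Likewise, the tuples $(C(x_i))_i$ with $C$ a cubic form are relations among the $p_i$. They form a space of dimension $10$, so they are all such relations.

Now let $\sum c_i\,p_i\otimes x_i=0$, and let $z=(z_1,z_2,z_3)$ be coordinates on $W$. Each $(c_iz_j(x_i))_i$ is a relation among the $p_i$. Hence there is a vector of cubics $\mathbf C=(C_1,C_2,C_3)$ with $\mathbf C(x_i)=c_ix_i$ for all $i$. The cross product $z\times\mathbf C$ is a vector of quartics vanishing at the $x_i$. So it equals $F\mathbf f+G\mathbf g$, where $F,G$ are a basis of those quartics and $\mathbf f,\mathbf g\in k^3$. Taking the dot product with $z$ gives
\[
(\mathbf f\cdot z)F+(\mathbf g\cdot z)G=0.
\]
If this relation were nontrivial, $F$ and $G$ would share a cubic factor, which would vanish at twelve of the points. Thus $z\times\mathbf C=0$. It follows that $\mathbf C=Qz$ for a quadratic form $Q$, and $c_i=Q(x_i)$.
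\end{proof}

A nondegenerate solution therefore determines a surjection $\beta\colon V\otimes W\to B$, unique up to $\GL(B)$, such that
\begin{equation}\label{eq:bilinear}
\beta(p_i,x_i)=0\qquad(i=1,\dots,13).
\end{equation}

\section{The space of stable matrices}\label{sec:matrices}

\subsection{Stability}
A linear map $\beta\colon V\otimes W\to B$ is a pair $(\beta_1,\beta_2)$ of bilinear forms. We also view it as the $2\times3$ matrix of $\beta(v,\cdot)\colon W\to B$, whose entries are linear forms in $v\in V$.

\begin{definition}
The map $\beta$ is {\bf stable} if
\begin{itemize}
\item[(S1)] every nontrivial linear combination of $\beta_1,\beta_2$ has rank at least $2$, and
\item[(S2)] no nonzero $x\in W$ satisfies $\beta(V,x)=0$.
\end{itemize}
\end{definition}

This is the usual stability for representations of dimension $(3,2)$ of the Kronecker quiver with three arrows. Since $3$ and $2$ are coprime, the following standard result applies.

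\begin{theorem}[{\cite{Dre,King}; see \cite[\S2]{BF}}]\label{thm:king}
The stable maps form a principal bundle with group $(\GL(W)\times\GL(B))/\mathbb G_m$ over a smooth projective variety $N$ of dimension $6$. On $N$ there are $\GL(V)$-equivariant vector bundles $\cW,\cB$ of ranks $3,2$, with a universal map $\beta\colon V\otimes\cW\to\cB$.
\end{theorem}

The bundles descend from $W$ and $B$, each twisted by $\det B\otimes\det W^*$. Let $\Gr^s\subset\Gr(7,V\otimes W)$ be the open set of kernels of stable maps. Dividing first by $\GL(B)$, we see that $\Gr^s\to N$ is a principal $\PGL(W)$-bundle.

The next criterion is well known; compare \cite{EPS}.

\begin{lemma}\label{lem:minors}
The map $\beta$ is stable if and only if the quadratic form $v\mapsto\det\beta(v,\cdot)|_{W'}$ is nonzero for every $2$-dimensional $W'\subset W$. Equivalently, the three $2\times2$ minors of $\beta$ are linearly independent.
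\end{lemma}

\begin{proof}
By unique factorization, a $2\times2$ matrix of linear forms has zero determinant exactly when its rows or its columns are dependent over $k$. Dependent rows for some $W'$ mean that (S1) fails. Dependent columns for some $W'$ mean that (S2) fails. Finally, the determinants in question are the nontrivial combinations of the minors, since every element of $\Lambda^2W$ is decomposable.
\end{proof}

\begin{lemma}\label{lem:stable}
The map $\beta$ determined by a nondegenerate solution is stable.
\end{lemma}

\begin{proof}
If (S1) fails, a nonzero product of linear forms $\ell(v)m(x)$ vanishes at every $(p_i,x_i)$. As $\ell$ vanishes at no more than two $p_i$, eleven of the $[x_i]$ are collinear. Then all thirteen lie on a cubic, a contradiction.

Suppose that $\beta(V,x_0)=0$ with $x_0\ne0$, and let $W'$ be a complement to $x_0$. The determinant attached to $W'$ vanishes at $p_i$ whenever $[x_i]\ne[x_0]$. This happens for at least twelve $i$, so the determinant is zero. By (S1) the rows of this $2\times 2$ matrix are independent, so its columns are dependent. Then $\beta(V,x)=0$ for all $x$ in a $2$-dimensional subspace, which contradicts (S1).
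\end{proof}

\subsection{A vector bundle and its section}
Let $P$ be the fiber product over $N$ of thirteen copies of $\P\cW$, with tautological line bundles $L_i\subset\cW$. Set
\[
M=\P\bigl(L_1^{\otimes 3}\oplus\dots\oplus L_{13}^{\otimes 3}\bigr)\longrightarrow P .
\]
Thus $M=(\Gr^s\times\mathcal Y)/\PGL(W)$ is smooth and projective of dimension $6+26+12=44$.

On $M$, the conditions \eqref{eq:main} and \eqref{eq:bilinear} are $30+26$ equations. These satisfy $12$ identities, which we now take into account. Define
\[
\kappa\colon V\otimes S^3\cW\to\cB\otimes S^2\cW,\qquad v\otimes x^3\mapsto\beta(v,x)\otimes x^2 .
\]
On a fiber, the transpose of $\kappa$ sends a pair $(Q_1,Q_2)$ of quadratic forms on $W$ to $\beta_1Q_1+\beta_2Q_2$. By (S1), $\beta_1$ and $\beta_2$ are non-proportional irreducible polynomials. They involve $v$, so neither divides a nonzero form in $x$ alone. Hence the transpose is injective, and $\kappa$ is surjective with kernel $\cK$ of rank $18$.

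Let $E$ be the kernel of the surjection
\begin{align*}
(V\otimes S^3\cW)(1)\oplus\bigoplus_i\Hom(L_i,\cB)&\longrightarrow(\cB\otimes S^2\cW)(1),\\
(\tau,(\alpha_i))&\longmapsto\kappa(\tau)-\sum_i\lambda_i\,\alpha_i(x_i)\otimes x_i^2,
\end{align*}
where the twist is by $\O(1)$ of $M\to P$. The bundle $E$ has rank $44$ and sits in an exact sequence
\begin{equation}\label{eq:E}
0\to\cK(1)\to E\to\bigoplus_i\Hom(L_i,\cB)\to0 .
\end{equation}
Taking $\tau=\sum\lambda_i\,p_i\otimes x_i^3$ and $\alpha_i=\beta(p_i,\cdot)$ defines a section $\sigma$ of $E$. Its zero scheme is cut out by \eqref{eq:main} and \eqref{eq:bilinear}.

\section{Ruling out excess}\label{sec:excess}

This section proves the following formula.

\begin{theorem}\label{thm:euler}
The zero scheme of $\sigma$ consists of $\nu_{3,2}$ reduced points. Consequently,
\[
\nu_{3,2}=\int_Mc_{44}(E).
\]
\end{theorem}

Fix a zero of $\sigma$, that is, a solution together with a stable $\beta$ satisfying \eqref{eq:bilinear}. Let $S$ be its support and $n=|S|$. Let $\Gamma\subset\P W$ be the set of points $[x_i]$ with $i\in S$; these points need not be distinct. Let $r$ be the number of conditions that $\Gamma$ imposes on cubics. The task is to show that $r=10$.

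\subsection{First restrictions}
An \emph{index} will mean an element of $S$. A curve in $\P W$ \emph{misses} the index $i$ if it does not contain $[x_i]$.

\begin{lemma}\label{lem:first}
\leavevmode
\begin{itemize}
\item[(a)] Each point of $\Gamma$ comes from at most two indices.
\item[(b)] A line contains $[x_i]$ for at most five indices.
\item[(c)] A curve of degree $d\in\{1,2,3\}$ which misses some index misses at least $7-d$ indices.
\item[(d)] We have $r<|\Gamma|$, and $\Gamma$ lies on no union of two lines.
\end{itemize}
\end{lemma}

\begin{proof}
Any three $p_i$ form a basis of $V$, so (a) follows from (S2).

If $x_i$ lies in a $2$-dimensional subspace $W'$, then $[p_i]$ lies on the conic which Lemma \ref{lem:minors} attaches to $W'$. No six $[p_i]$ lie on a conic, and this gives (b).

A cubic form $C$ satisfies $\sum\lambda_iC(x_i)p_i=0$, which proves (c) for $d=3$. We continue by descending induction. Suppose that a curve of degree $d<3$ misses exactly $m\ge1$ indices. Adding a general line shows that $m\ge4$, so by (a) the curve misses at least two points of $\Gamma$. Adding instead a general line through one of those points shows that $m-1\ge 6-d$.

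By (a) and (c), no cubic misses exactly one point of $\Gamma$. Hence $r<|\Gamma|$. Applying (c) to a general line gives $n\ge6$. So by (b) every line misses some index, and hence misses at least six. By (b) again, a second line cannot contain the corresponding points.
\end{proof}

\subsection{Conics}

\begin{lemma}\label{lem:conic}
The set $\Gamma$ lies on no conic.
\end{lemma}

\begin{proof}
Suppose that it does. By Lemma \ref{lem:first}(d) the conic is smooth, and $r=\min(|\Gamma|,7)$ equals $7$. Configurations of $n$ points on a conic depend on at most $n+5$ parameters. So Lemma \ref{lem:count} gives $n+5\ge30-n$, that is, $n=13$. We will find a curve through all thirteen general points $[p_i]$ in a fixed family of dimension less than $13$, which is absurd.

Choose coordinates on $W$ so that the conic is parametrized by $\gamma(u)=(s^2,st,t^2)$, where $u=(s,t)$. Write $x_i=\gamma(u_i)$. The forms $f_j(v,u)=\beta_j(v,\gamma(u))$, for $j=1,2$, are linearly independent, have bidegree $(1,2)$, and vanish at each $(p_i,u_i)$. Their resultant with respect to $u$ is a quartic form on $V$ vanishing at each $p_i$. Up to scale, it depends only on the orbit of $\ker\beta\in\Gr^s$ under the group $\PGL_2$ of the conic, which acts freely. The nonzero resultants therefore give a family of curves of dimension at most $14-3=11$. So our resultant is zero.

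It follows that $f_1$ and $f_2$ share an irreducible factor $f$ of positive degree in $u$. This factor involves $v$, by (S2). It does not have bidegree $(1,2)$, since $f_1,f_2$ are independent. Hence
\[
f=\ell_1(v)t-\ell_2(v)s
\]
with $\ell_1,\ell_2\in V^*$ independent. The cofactors $f_j/f$ are independent linear forms in $u$, so $f(p_i,u_i)=0$ for all $i$. In other words, writing $\ell=(\ell_1,\ell_2)$, each $\ell(p_i)$ is a multiple of $u_i$.

Now consider the $15$-dimensional space of forms $g(v,u)$ of bidegree $(1,4)$. Every binary sextic is a cubic in $\gamma(u)$, so \eqref{eq:main} gives
\[
\sum_i\lambda_i\,h(u_i)\,g(p_i,u_i)=0
\]
for every binary quadratic form $h$. These are three independent relations, so the thirteen pairs impose at most $10$ conditions on $g$. The multiples of $f$ form a space of dimension $4<15-10$. Thus some $g$ vanishes at all thirteen pairs and is not divisible by $f$.

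Then $g(v,\ell(v))$ is a nonzero quintic which vanishes at every $p_i$. It has multiplicity at least $4$ at the point $\ell_1=\ell_2=0$. But the quintic curves having a point of multiplicity at least $4$ form a family of dimension $2+10=12$.
\end{proof}

\subsection{Cubics}

\begin{proposition}\label{prop:noexcess}
Every zero of $\sigma$ is a nondegenerate solution.
\end{proposition}

\begin{proof}
The Hilbert function of $\Gamma$ increases strictly until it reaches $|\Gamma|$. Its value in degree $2$ is $6$, by Lemma \ref{lem:conic}, and its value in degree $3$ is $r<|\Gamma|$. So $r\ge7$ and $|\Gamma|\ge8$.

Since $n\le13$, at least three points of $\Gamma$ come from just one index. Collect the terms of \eqref{eq:main} belonging to the same point of $\Gamma$. The resulting coefficients in $V$ include nonzero multiples of three different $p_i$, so they span $V$. We obtain three independent relations among the cubes of the points of $\Gamma$. Therefore $|\Gamma|\ge r+3\ge10$.

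Suppose that two distinct cubics contain $\Gamma$. If they have no common component, then $|\Gamma|\le9$ by B\'ezout's theorem. If their common part is a line, then $|\Gamma|\le5+4$ by Lemma \ref{lem:first}(b). If it is a conic, that conic misses at most one point of $\Gamma$, and so contains $\Gamma$ by Lemma \ref{lem:first}(a) and (c). Each case is impossible, so $r\ge9$.

Configurations of $n$ points on a cubic depend on at most $n+9$ parameters. If $r=9$, Lemma \ref{lem:count} would give $n+9\ge36-n$, which is false for $n\le13$. Hence $r=10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
By Propositions \ref{prop:bilinear} and \ref{prop:noexcess} and Lemma \ref{lem:stable}, the zeros of $\sigma$ are in bijection with the $\PGL(W)$-orbits of nondegenerate solutions. In view of Proposition \ref{prop:correspondence}, it remains to show that the zero scheme is finite and reduced.

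Let $p$ vary in $V^{13}$. Equation \eqref{eq:main} is linear in $p$ and has rank $30$ over $\mathcal Y^\circ$. It therefore defines a vector bundle $I\subset\mathcal Y^\circ\times V^{13}$ of rank $9$ over $\mathcal Y^\circ$, whose total space is smooth of dimension $47$. By generic smoothness, the fiber $I_p$ over a general $p$ is empty or smooth of dimension $47-39=8$.

Over $I_p$, the tensors $p_i\otimes x_i$ span a subbundle of $V\otimes W$ of rank $7$. So \eqref{eq:bilinear} cuts out, as a scheme, the graph of a morphism $I_p\to\Gr^s$. This graph is the preimage of the zero scheme of $\sigma$ under the principal $\PGL(W)$-bundle $\Gr^s\times\mathcal Y\to M$. Hence the zero scheme is finite and reduced.
\end{proof}

\section{Intersections in $M$}\label{sec:integral}

\subsection{Pushing down to $N$}
Let $w_1,w_2,w_3$ and $v_1,v_2$ be the Chern roots of $\cW$ and $\cB$, and write $c_t$ for the Chern polynomial. Define homogeneous integral polynomials $\Phi_j(w;v)$ by
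\begin{equation}\label{eq:Phi}
\sum_{j\ge0}\Phi_jt^j=\frac{c_t(S^3\cW)^3}{c_t(\cB\otimes S^2\cW)}\left(\frac{c_{3t}(\cB)}{c_{3t}(\cW)}\right)^{13}.
\end{equation}

\begin{lemma}\label{lem:push}
We have $\int_Mc_{44}(E)=\int_N\Phi_6$. The polynomial $\Phi_6$ is unchanged when the same constant is added to all five variables.
\end{lemma}

\begin{proof}
For a bundle $F$ of rank $e$, the class $c_1(\O_{\P F}(1))^{e-1+j}$ pushes forward to the degree $j$ part of $1/c(F)$ \cite[\S\S3.1--3.2]{Ful}. Put $\xi_i=-c_1(L_i)$. By \eqref{eq:E},
\[
c_{44}(E)=c_{18}(\cK(1))\prod_i\bigl(\xi_i^2+c_1(\cB)\xi_i+c_2(\cB)\bigr).
\]
Along $M\to P$, the first factor pushes forward to the degree $6$ part of $c(\cK)/\prod_i(1-3\xi_i)$. Along $\P\cW\to N$, the class $\xi^j(\xi^2+c_1(\cB)\xi+c_2(\cB))$ pushes forward to the degree $j$ part of $c(\cB)/c(\cW)$. Since $c(\cK)=c(S^3\cW)^3/c(\cB\otimes S^2\cW)$, the first claim follows.

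The series \eqref{eq:Phi} has the form $\prod(1+\mu t)/\prod(1+\mu't)$, with $56$ factors above and $51$ below. So $\Phi_6$ is the coefficient of $z^{-1}$ in the expansion of $\prod(z+\mu)/\prod(z+\mu')$ at infinity. Adding $u$ to all five variables replaces $z$ by $z+3u$, which preserves this residue.
\end{proof}

\subsection{The fixed points on $N$}

\begin{theorem}[Bott's formula {\cite{EG,ES}}]\label{thm:bott}
Let a torus act on a smooth projective variety of dimension $m$ with finitely many fixed points. Let $\Phi$ be a polynomial of degree $m$ in the Chern classes of equivariant vector bundles. Then
\[
\int\Phi=\sum_y\frac{\Phi(y)}{e(y)}
\]
as rational functions of the torus weights. Here $y$ runs over the fixed points, $\Phi(y)$ is obtained by replacing Chern roots by the weights at $y$, and $e(y)$ is the product of the tangent weights at $y$.
\end{theorem}

Let the diagonal torus of $\GL(V)$ act on a basis of $V$ with weights $a,b,c$, and let $X,Y,Z$ be the corresponding coordinates.

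\begin{lemma}\label{lem:fixed}
The torus has $13$ fixed points on $N$. Under permutation of the coordinates they form four orbits, of sizes $1,6,3,3$. Representatives and their weights, up to a common shift, are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
&\beta&\text{minors}&w&v\\\hline
\mathrm{I}&\left(\begin{smallmatrix}X&-Y&0\\0&Y&-Z\end{smallmatrix}\right)&YZ,XZ,XY&b+c,\ a+c,\ a+b&a+b+c,\ a+b+c\\
\mathrm{II}&\left(\begin{smallmatrix}Y&-Z&0\\0&Y&-X\end{smallmatrix}\right)&XZ,XY,Y^2&a+c,\ a+b,\ 2b&a+b+c,\ a+2b\\
\mathrm{III}&\left(\begin{smallmatrix}Y&-X&0\\0&Y&-X\end{smallmatrix}\right)&X^2,XY,Y^2&2a,\ a+b,\ 2b&2a+b,\ a+2b\\
\mathrm{IV}&\left(\begin{smallmatrix}Z&-X&0\\0&Y&-Z\end{smallmatrix}\right)&XZ,Z^2,YZ&a+c,\ 2c,\ b+c&a+2c,\ b+2c
\end{array}
\]
The tangent weights are
\begin{align*}
\mathrm{I}:&\quad\pm(a-b),\ \pm(a-c),\ \pm(b-c);\\
\mathrm{II}:&\quad\pm(a-b),\ \pm(a-c),\ b-c,\ 2b-2c;\\
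\mathrm{III}:&\quad a-c,\ a-c,\ b-c,\ b-c,\ 2a-b-c,\ 2b-a-c;\\
\mathrm{IV}:&\quad\text{the negatives of those of }\mathrm{III}.
\end{align*}
\end{lemma}

\begin{proof}
At a fixed point, the minors span a torus-invariant space of quadratic forms, which has dimension $3$ by Lemma \ref{lem:minors}. After a change of basis in $W$, the signed minors are three distinct monomials. The rows of $\beta$ are two independent linear syzygies among them.

Up to permutation there are six triples of quadratic monomials. The triples $(X^2,Y^2,Z^2)$ and $(X^2,Y^2,XZ)$ have fewer than two independent linear syzygies. The other four appear in the table. In types I--III the space of linear syzygies has dimension $2$, so $\beta$ is determined. In type IV, order the minors as $Z\mathbf x$ with $\mathbf x=(X,Y,Z)$. The linear syzygies are the vectors $\mathbf f\times\mathbf x$ with $\mathbf f\in k^3$. The rows $\mathbf f\times\mathbf x$ and $\mathbf g\times\mathbf x$ have signed minors $((\mathbf f\times\mathbf g)\cdot\mathbf x)\,\mathbf x$, so again the row space is determined.

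The four matrices are stable by Lemma \ref{lem:minors}, and the listed weights make them equivariant. These weights are unique up to a common shift, because a stable map has only scalar automorphisms. The tangent weights are read off from the identity of representations
\[
T_\beta N=\Hom(V\otimes W,B)-\End W-\End B+1,
\]
which follows from Theorem \ref{thm:king}.
\end{proof}

\subsection{The four terms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:euler} and Lemma \ref{lem:push}, we must compute $\int_N\Phi_6$. Bott's formula is an identity in $\mathbb Q(a,b,c)$. We evaluate it at
\[
(a,b,c)=(\omega^2,\omega,1),\qquad\omega=e^{2\pi i/3}.
\]
The products of the tangent weights in types I--IV become $27$, $-54$, $81$, $81$. Permuting $a,b,c$ multiplies this triple by a cube root of unity, possibly after complex conjugation. So no denominator vanishes, and each orbit contributes its size times the real part of $\Phi_6/e$ at its representative.

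We next apply an affine substitution to all five weights to arrange that $\sum w_i=0$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
&u\mapsto&w&v\\\hline
\mathrm{I}&-u&\omega^2,\ \omega,\ 1&0,\ 0\\
\mathrm{II}&(\omega^2-1)u-1&\omega-2,\ \omega+1,\ 1-2\omega&-1,\ 2\\
\mathrm{III}&-u-1&\sqrt{-3},\ 0,\ -\sqrt{-3}&-\omega^2,\ -\omega\\
\mathrm{IV}&u-1&\omega^2,\ 1,\ \omega&-\omega,\ -\omega^2
\end{array}
\]
By Lemma \ref{lem:push}, this multiplies $\Phi_6$ by $(\omega^2-1)^6=-27$ in type II and leaves it unchanged in the other types. The power sums $\pi_j=\sum_i w_i^j$ and $\rho_j=v_1^j+v_2^j$, for $j=0,\dots,6$, are now
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
&\pi_0,\dots,\pi_6&\rho_0,\dots,\rho_6\\\hline
\mathrm{I}&3,\,0,\,0,\,3,\,0,\,0,\,3&2,\,0,\,0,\,0,\,0,\,0,\,0\\
\mathrm{II}&3,\,0,\,-12\omega,\,-21,\,72\omega^2,\,210\omega,\,-285&2,\,1,\,5,\,7,\,17,\,31,\,65\\
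\mathrm{III}&3,\,0,\,-6,\,0,\,18,\,0,\,-54&2,\,1,\,-1,\,-2,\,-1,\,1,\,2\\
\mathrm{IV}&3,\,0,\,0,\,3,\,0,\,0,\,3&2,\,1,\,-1,\,-2,\,-1,\,1,\,2
\end{array}
\]

Since $\sum w_i=0$, the weights of $S^2W$ are the $2w_i$ and the $-w_i$. Those of $S^3W$ are the $3w_i$, the six differences $w_i-w_{i'}$, and $0$. Put $P_j=\sum\mu^j-\sum(\mu')^j$, with $\mu,\mu'$ as in the proof of Lemma \ref{lem:push}. For $j\geq 1$, the binomial theorem and Newton's identities give
\begin{align*}
P_j&=3^j(13\rho_j-10\pi_j)+\sum_{m=0}^j\binom jm\pi_m\Bigl(3(-1)^m\pi_{j-m}-\bigl(2^m+(-1)^m\bigr)\rho_{j-m}\Bigr),\\
j\,\Phi_j&=\sum_{m=1}^j(-1)^{m-1}P_m\Phi_{j-m},\qquad\Phi_0=1.
\end{align*}
These two formulas yield the following values.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|r|r|r|r}
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\\hline
P_1&0&33&33&33\\
P_2&0&555+984\omega&381&-111\\
P_3&-852&8379+180\omega&-600&-1542\\
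P_4&0&75267+58680\omega&-15447&-1131\\
P_5&0&111213-513000\omega&1023&3363\\
P_6&-22746&2733345+68040\omega&413070&-2964\\\hline
\Phi_1&0&33&33&33\\
\Phi_2&0&267-492\omega&354&600\\
\Phi_3&-284&-375-16176\omega&-497&7307\\
\Phi_4&0&-110862-265086\omega&-38907&64494\\
\Phi_5&0&-3882870-4350726\omega&-159240&410973\\
\Phi_6&44119&-62618589-50900994\omega&2492629&1707682
\end{array}
\]
The last entry of column II has real part $-37168092$. Therefore
\begin{align*}
\nu_{3,2}&=\frac{44119}{27}+6\cdot\frac{-37168092}{(-27)(-54)}+3\cdot\frac{2492629}{81}+3\cdot\frac{1707682}{81}\\
&=\frac{44119-4129788+2492629+1707682}{27}=\frac{114642}{27}=4246.\qedhere
\end{align*}
\end{proof}

\section{Remaining questions}

Equation \eqref{eq:main} has an analogue for every $(d,n)$, in which the forms of degree $d-1$ give relations among the tensors $p_i\otimes x_i$. This produces at least one bilinear equation when $(d,n)=(4,2)$, and at least six when $(d,n)=(2,3)$.

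\begin{question}
Is $\nu_{4,2}$ or $\nu_{2,3}$ the top Chern number of a bundle built in a similar way over a moduli space of quiver representations?
\end{question}

\begin{question}
The four terms in the final sum cancel heavily. Is there a degeneration which writes $4246$ as a sum of small positive contributions?
\end{question}

\end{document}
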